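\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kpar}{K_{par}G}
\newcommand{\kpar}{\kappa_{par}G}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
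\DeclareMathOperator{\wdim}{wdim}

\title[Sharp spectral sequences for partial crossed products]{Sharp spectral sequences for the (co)homology of partial crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a unital twisted partial action $\Theta$ of a group $G$ on an algebra $A$, we study the Dokuchaev--Jerez spectral sequences for the Hochschild (co)homology of $A\ast_\Theta G$. Over any commutative ring and for any twist, we obtain them as the hyper(co)homology spectral sequences of complexes of partial representations, and we show that every non-negative complex occurs. Then, over a field, we determine which terms and which differentials can be non-zero. If $A^e$ is Noetherian and $G$ has finite homological dimension, this is done for each individual $\Theta$, and it gives the exact page at which the homological spectral sequence degenerates for all coefficients. For arbitrary $A$ and $G$ we find the optimal bound as $\Theta$ varies. We also prove cohomological analogues, and we construct a finite-dimensional crossed product whose two spectral sequences never stop.
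\end{abstract}

\maketitle

\section{Introduction}

Partial actions and partial representations of groups came to algebra from the theory of operator algebras \cite{exe}. Partial representations are the modules over the partial group algebra \cite{DEP}, while twisted partial actions give rise to crossed products \cite{DES}. We refer to \cite{E6} and \cite{D3} for the theory and its applications. When the action is unital, the crossed product is epsilon-strongly graded in the sense of \cite{NOP}.

A cohomology theory $H^\bullet_{par}(G,-)$ with coefficients in partial representations was defined in \cite{AAR}, where it was related to the Hochschild cohomology of partial skew group algebras. The corresponding homology $H_\bullet^{par}(G,-)$ was studied in \cite{ADK}. Dokuchaev and Jerez \cite{DJ} considered a unital partial action $\Theta$ of $G$ on an algebra $A$ over a field $\kappa$, with a $\kappa$-based twist. For $\Lambda=A\ast_\Theta G$ and any $\Lambda$-bimodule $M$ they obtained spectral sequences
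\begin{align}
E^2_{p,q}=H_p^{par}(G,H_q(A,M))&\Rightarrow H_{p+q}(\Lambda,M),\label{eq:hom}\\
E_2^{p,q}=H^p_{par}(G,H^q(A,M))&\Rightarrow H^{p+q}(\Lambda,M).\label{eq:coh}
\end{align}
There are versions for cocommutative Hopf algebras \cite{DJ2} and for inverse monoids \cite{DKS}. Jerez \cite{J2} extended \eqref{eq:hom} and \eqref{eq:coh} to all epsilon-strongly graded algebras whose identity component is projective over the ground ring, and decomposed \eqref{eq:hom} along conjugacy classes when $M$ is graded. The global prototypes are due to Lorenz \cite{Lor} and \c{S}tefan \cite{Ste}; see \cite{GG} for explicit complexes and \cite{LNZZ} for products.

These theorems identify the second page and the abutment. They do not say which terms survive, which differentials can be non-zero, or when the spectral sequences degenerate. Some information of this kind is available in global situations. The spectral sequence of an extension of finite groups stops, by a theorem of Evens \cite{Ev}, and Marcos and Volkov \cite[Section 9]{MV} give sufficient conditions for degeneration in the case of skew group algebras. Barnes \cite{Ba} constructs extensions of Lie algebras whose differentials are as long as the dimension of the quotient permits. Fel'dman's formula \cite{Fe} for the cohomological dimension of a group extension amounts to the non-vanishing of the extreme corner of the second page. Our aim is to put \eqref{eq:hom} and \eqref{eq:coh} into a sharp form, which accounts for every term and every differential.

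Section~\ref{sec:prelim} contains the facts on gradings that we need. In Section~\ref{sec:hyper} we work with an arbitrary epsilon-strongly graded algebra over an arbitrary commutative ring, with no flatness assumption. Theorem~\ref{t:hyper} expresses its Hochschild (co)homology as the partial hyper(co)homology of an explicit complex, and \eqref{eq:hom} and \eqref{eq:coh} follow. Theorem~\ref{t:converse} is the converse: every non-negative complex of partial representations arises in this way.

Section~\ref{sec:res} provides our main tool. It maps a prescribed complex of $G$-modules into a Hochschild complex of a \emph{given} algebra, compatibly with a \emph{given} action, without losing the relevant cohomology classes.

Section~\ref{sec:hom} applies this to homology over a field. Write $\dim A$ and $\wdim A$ for the projective and flat dimensions of $A$ over $A^e=A\otimes A^{op}$. Suppose that $\hd G<\infty$ and that $A^e$ is Noetherian, as is the case when $A$ is finite-dimensional, or commutative and finitely generated. The unity elements of the domains of $\Theta$ then generate a finite-dimensional algebra. Let $c$ run over its minimal idempotents, let $G_c$ be the stabilizer of $c$, and put
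\[
\mathcal R=\bigcup_c\ [0,\hd G_c]\times[0,\dim cA].
\]
The main result, Theorem~\ref{t:mainhom}, says that for \emph{every} such $\Theta$, whatever its twist,
\begin{align*}
E^2_{p,q}\neq0\text{ for some }M\iff E^\infty_{p,q}\neq0\text{ for some }M&\iff(p,q)\in\mathcal R,\\
d^r\colon E^r_{p+r,q-r+1}\to E^r_{p,q}\text{ is non-zero for some }M&\iff(p+r,q)\in\mathcal R,
\end{align*}
where in the second line $r\ge2$, $p\ge0$ and $q\ge r-1$. In particular, \eqref{eq:hom} degenerates at the page $r\geq2$ for all $M$ if and only if
\[
r>\max_c\ \min\{\hd G_c,\ \dim cA+1\}.
\]
Neither of the two hypotheses can be omitted (Examples~\ref{ex:1} and~\ref{ex:2}). For completely arbitrary $A$ and $G$, Theorem~\ref{t:pairhom} gives the answer when $\Theta$ is allowed to vary, and the threshold is then $\min\{\hd G,\wdim A+1\}$.

Section~\ref{sec:coh} treats cohomology. Theorem~\ref{t:maincoh} is the full analogue of Theorem~\ref{t:mainhom}, and it yields the formula $\dim\Lambda=\max_c(\cd G_c+\dim cA)$. For an arbitrary fixed algebra $A$ we determine the page of degeneration only when $G$ is countable (Theorem~\ref{t:paircoh}). Finally, Theorem~\ref{t:nostop} shows that Evens' theorem does not extend to finite-dimensional crossed products, even for $M=\Lambda$.

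Throughout, $G$ is a group, $K$ is a non-zero commutative ring and $\kappa$ is a field. Algebras are associative with $1\neq0$, and $\otimes$ is taken over the ground ring. Hochschild (co)homology is that of the standard complexes $C_n(A,M)=M\otimes A^{\otimes n}$ and $C^n(A,M)=\Hom_K(A^{\otimes n},M)$, and $\Br_nA=A^{\otimes(n+2)}$ is the bar resolution. Over $\kappa$ we write $V^*=\Hom_\kappa(V,\kappa)$, $\hd G=\fd_{\kappa G}\kappa$ and $\cd G=\pd_{\kappa G}\kappa$. Intervals consist of non-negative integers, and their right end may be $\infty$.

\section{Partial representations and epsilon-strong gradings}\label{sec:prelim}

The partial group algebra $\Kpar$ is generated by symbols $[g]$, $g\in G$, subject to
\[
[1]=1,\qquad[g^{-1}][g][h]=[g^{-1}][gh],\qquad[g][h][h^{-1}]=[gh][h^{-1}].
\]
The idempotents $e_g=[g][g^{-1}]$ generate a commutative subalgebra $B$. Both $\Kpar$ and $B$ are semigroup algebras, and hence are free over $K$. By \cite[Theorem 6.9]{DE} or \cite[Theorem 10.9]{E6}, $\Kpar$ is the partial skew group algebra $B\rtimes G$. In particular,
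\begin{equation}\label{eq:dec}
\Kpar=\bigoplus_gB[g]=\bigoplus_g[g]B,\qquad B[g]\cong Be_g,\qquad[g]B\cong e_{g^{-1}}B,
\end{equation}
so that $\Kpar$ is projective over $B$ on either side.

The rules $[g]\cdot b=[g]b[g^{-1}]$ and $b\cdot[g]=[g^{-1}]b[g]$ make $B$ a left and a right $\Kpar$-module. For a left $\Kpar$-module $V$ one sets $H_p^{par}(G,V)=\Tor_p^{\Kpar}(B,V)$ and $H^p_{par}(G,V)=\Ext^p_{\Kpar}(B,V)$. In degree zero (see \cite{AAR}, \cite{J1}),
\[
H_0^{par}(G,V)=V/\langle[g]v-e_{g^{-1}}v\rangle,\qquad H^0_{par}(G,V)=\{v:[g]v=e_gv\text{ for all }g\}.
\]

We use the following form of a definition from \cite{NOP}.

\begin{definition}
A $G$-graded $K$-algebra $\Lambda=\bigoplus_g\Lambda_g$ is \textbf{epsilon-strongly graded} if there are elements $1_g\in\Lambda_g\Lambda_{g^{-1}}$ such that $1_gx=x=x1_{g^{-1}}$ for all $g\in G$ and $x\in\Lambda_g$.
\end{definition}

The crossed product $A\ast_\Theta G=\bigoplus_gD_g\delta_g$ by a unital twisted partial action is epsilon-strongly graded for any twist, $1_g$ being the unity element of $D_g$. The strongly graded algebras are those with $1_g=1$ for all $g$.

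\textbf{From now on} $\Lambda$ is epsilon-strongly graded and $A=\Lambda_1$. Since $1_g$ is the unity element of the ideal $\Lambda_g\Lambda_{g^{-1}}$, it is a central idempotent of $A$. For $x\in\Lambda_g$, both $x1_h$ and $1_{gh}x$ lie in $\Lambda_{gh}\Lambda_{h^{-1}}$, so both are equal to $1_{gh}x1_h$. Thus
\begin{equation}\label{eq:comm}
x1_h=1_{gh}x\qquad(x\in\Lambda_g).
\end{equation}
We fix decompositions $1_g=\sum_iu_g^iv_g^i$ with $u_g^i\in\Lambda_g$ and $v_g^i\in\Lambda_{g^{-1}}$. For a $\Lambda$-bimodule $M$ we abbreviate $M_A=H_0(A,M)$ and $M^A=H^0(A,M)$. The actions in the next lemma are those of \cite{J2}.

\begin{lemma}\label{l:action}\leavevmode
\begin{enumerate}[(i)]
\item $\Lambda$ is projective as a left and as a right $A$-module.
\item For a right $\Lambda$-module $X$, multiplication $X\otimes_A\Lambda_g\to X1_{g^{-1}}$ is bijective, with inverse $x\mapsto\sum_ixu^i_{g^{-1}}\otimes v^i_{g^{-1}}$.
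\item The formulas
\[
[g]m=\sum_iu_g^i\,m\,v_g^i\quad(m\in M^A),\qquad[g]\overline m=\sum_i\overline{v^i_{g^{-1}}\,m\,u^i_{g^{-1}}}\quad(\overline m\in M_A)
\]
make $M^A$ and $M_A$ into left $\Kpar$-modules, naturally in $M$ and independently of the choices. The idempotent $e_g$ acts as multiplication by $1_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\Lambda_g$ we have $y=\sum_iu_g^i(v_g^iy)=\sum_i(yu^i_{g^{-1}})v^i_{g^{-1}}$, and the terms in brackets lie in $A$. This provides dual bases for (i), and it also proves (ii).

The $A$-central elements of $\Lambda\otimes_A\Lambda$ form an algebra under $(x\otimes y)(x'\otimes y')=xx'\otimes y'y$. It acts on $M^A$ from the left by $m\mapsto xmy$, and on $M_A$ from the right by $\overline m\mapsto\overline{ymx}$. By (ii), multiplication $\Lambda_g\otimes_A\Lambda_{g^{-1}}\to A$ is injective. Hence $t_g=\sum_iu_g^i\otimes v_g^i$ is $A$-central and independent of the choices.

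For $g=g_1\cdots g_k$, the product $t_{g_1}\cdots t_{g_k}$ lies in $\Lambda_g\otimes_A\Lambda_{g^{-1}}$, and by \eqref{eq:comm} its image in $A$ is $1_{g_1}1_{g_1g_2}\cdots1_g$. Comparing images, we see that the $t_g$ satisfy the defining relations of $\Kpar$ and that $t_gt_{g^{-1}}=1_g\otimes1$. The anti-automorphism $[g]\mapsto[g^{-1}]$ turns the right action on $M_A$ into the stated left action.
\end{proof}

Let $X$ be a right $\Lambda$-module and let $Y,Y'$ be left $\Lambda$-modules. Applying the lemma to $Y\otimes X$ and to $\Hom_K(Y,Y')$, we obtain actions on $X\otimes_AY$ and on $\Hom_A(Y,Y')$:
\begin{equation}\label{eq:tenshom}
[g^{-1}](x\otimes y)=\sum_ixu_g^i\otimes v_g^iy,\qquad([g]f)(y)=\sum_iu_g^if(v_g^iy).
\end{equation}

\begin{lemma}\label{l:acyclic}
Let $X$ be a right and $Y$ a left $\Lambda$-module.
\begin{enumerate}[(i)]
\item If $M=\Lambda\otimes X$, then $H_n(A,M)=0=H_n^{par}(G,M_A)$ for $n>0$, and the projection of $M_A$ onto $H_0(\Lambda,M)$ induces an isomorphism $H_0^{par}(G,M_A)\cong H_0(\Lambda,M)$.
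\item If $M=\Hom_K(\Lambda,Y)$, then $H^n(A,M)=0=H^n_{par}(G,M^A)$ for $n>0$, and $H^0_{par}(G,M^A)=H^0(\Lambda,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hochschild complexes in question are $(X\otimes_A\Br A)\otimes_A\Lambda$ and $\Hom_A(\Lambda,\Hom_A(\Br A,Y))$. They are exact in positive degrees, because the augmented bar resolution is contractible on either side and $\Lambda$ is projective over $A$.

In (i) we have $M_A=\bigoplus_gX\otimes_A\Lambda_g$, and $X=X\otimes_AA$ is a $B$-submodule. By \eqref{eq:dec} and Lemma~\ref{l:action}(ii), the induced map $\Kpar\otimes_BX\to M_A$ is bijective. A projective resolution of $B$ over $\Kpar$ is also one over $B$. Hence $H_n^{par}(G,M_A)=\Tor_n^B(B,X)$, which is $X$ for $n=0$ and vanishes otherwise. The projection $M_A\to H_0(\Lambda,M)\cong X$ identifies $[g]\overline m$ with $e_{g^{-1}}\overline m$ and is the identity on $X$. This proves (i).

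In (ii) we have $M^A=\Hom_A(\Lambda,Y)$. Evaluation at $1$ is $B$-linear, so it induces a map of $\Kpar$-modules
\[
M^A\to\Hom_B(\Kpar,Y)\cong\prod_g1_gY,\qquad f\mapsto\Big(\sum_iu_g^if(v_g^i)\Big)_g.
\]
Its inverse sends $(y_g)$ to the map given on $\Lambda_{g^{-1}}$ by $x\mapsto xy_g$. Hence $H^n_{par}(G,M^A)=\Ext_B^n(B,Y)$. In particular, evaluation at $1$ is bijective on $H^0_{par}(G,M^A)$. The latter contains $H^0(\Lambda,M)=\Hom_\Lambda(\Lambda,Y)$, which already maps onto $Y$.
\end{proof}

\section{Spectral sequences and complexes of partial representations}\label{sec:hyper}

Complexes are concentrated in non-negative degrees, unless stated otherwise. Let $W$ be a chain complex of left $\Kpar$-modules and let $Q\to B$ be a projective resolution of right modules. The homology of the total complex of $Q\otimes_{\Kpar}W$ is the partial hyperhomology $\mathbb H^{par}_\bullet(G,W)$. Filtering by the degree in $Q$ gives a spectral sequence $E_{par}(W)$, which converges to it and has $E^2_{p,q}=H_p^{par}(G,H_qW)$.

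For a cochain complex we use $\Hom_{\Kpar}(Q,W)$, with $Q$ a resolution of left modules, and keep the notation $E_{par}(W)$. The corresponding spectral sequences in ordinary group (co)homology are denoted by $E(G,W)$. All of them are functorial in $W$ and invariant under quasi-isomorphisms.

A $\Lambda$-bimodule $M$ has the $K$-split resolutions $M_\bullet\to M\to M^\bullet$, where
\begin{align*}
M_n&=\Br_n\Lambda\otimes_\Lambda M=\Lambda\otimes(\Lambda^{\otimes n}\otimes M),\\
M^n&=\Hom_{\Lambda^{op}}(\Br_n\Lambda,M)=\Hom_K(\Lambda,\Hom_K(\Lambda^{\otimes n},M)).
\end{align*}
By Lemma~\ref{l:action}, $L_\bullet(M)=(M_\bullet)_A$ and $L^\bullet(M)=(M^\bullet)^A$ are complexes of $\Kpar$-modules.

\begin{theorem}\label{t:hyper}
Let $\Lambda$ be an epsilon-strongly $G$-graded algebra over a commutative ring $K$, and let $M$ be a $\Lambda$-bimodule. There are natural isomorphisms
\begin{align*}
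H_q(L_\bullet(M))&\cong H_q(A,M),&\mathbb H_n^{par}(G,L_\bullet(M))&\cong H_n(\Lambda,M),\\
H^q(L^\bullet(M))&\cong H^q(A,M),&\mathbb H^n_{par}(G,L^\bullet(M))&\cong H^n(\Lambda,M).
\end{align*}
Consequently, $E_{par}(L_\bullet(M))$ and $E_{par}(L^\bullet(M))$ are spectral sequences of the form \eqref{eq:hom} and \eqref{eq:coh}.
\end{theorem}

\begin{proof}
The total complex of $C_\bullet(A,M_\bullet)$ maps to $C_\bullet(A,M)$ and to $L_\bullet(M)$. The first map is a quasi-isomorphism because $M_\bullet\to M$ is $K$-split, and the second one because $H_q(A,M_n)=0$ for $q>0$.

By Lemma~\ref{l:acyclic}(i), the terms of $L_\bullet(M)$ are acyclic for partial homology. Thus its hyperhomology is the homology of
\[
H_0^{par}(G,L_\bullet(M))=H_0(\Lambda,M_\bullet)=C_\bullet(\Lambda,M).
\]
For cohomology, apply the same two arguments to $C^\bullet(A,M^\bullet)$, using Lemma~\ref{l:acyclic}(ii).
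\end{proof}

\begin{remark}
Suppose that $A$ is projective over $K$. A projective bimodule resolution of $M$ maps to $M_\bullet$, and this map remains a quasi-isomorphism after applying $(-)_A$. Dually, $M^\bullet$ maps to an injective resolution. So we recover the Grothendieck spectral sequences of \cite{J2} and, after the flat change of rings made there, those of \cite{DJ}. Everything below therefore applies to them. For global actions and $M=\Lambda$, the hyperhomology form of Lorenz's theorem is pointed out in \cite[Section 3]{AC}.
\end{remark}

We turn to the converse. Let $D$ be the $K$-algebra with basis $1,f_n,a_n$ $(n\ge0)$, in which the $f_n$ are orthogonal idempotents, $a_n=f_{n+1}a_nf_n$, and $a_ma_n=0$.

\begin{theorem}\label{t:converse}
Let $\Lambda=\Kpar\otimes D=(B\otimes D)\rtimes G$. Every chain complex of $\Kpar$-modules is quasi-isomorphic to $L_\bullet(M)$ for some $\Lambda$-bimodule $M$, and every cochain complex is quasi-isomorphic to some $L^\bullet(M)$. Thus the spectral sequences \eqref{eq:hom} and \eqref{eq:coh} are exactly the spectral sequences $E_{par}(W)$.
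\end{theorem}

\begin{proof}
We have $Df_n=Kf_n\oplus Ka_n$. Right multiplication by $a_n$ defines maps $Df_{n+1}\to Df_n$, which form a resolution of $S=Df_0/Ka_0$. Hence the $\Lambda$-modules $Y_n=B\otimes Df_n$ resolve $Y=B\otimes S$, and they are projective over $A=B\otimes D$. Since $\Lambda$ and $Y$ are $K$-free, $Y'_\bullet=\Br\Lambda\otimes_\Lambda Y$ is a free resolution of $Y$. So there is a $\Lambda$-linear comparison map $Y'_\bullet\to Y_\bullet$, and it is a homotopy equivalence over $A$.

Given a chain complex $W$, make $X=\bigoplus_nW_n$ a right $\Lambda$-module as follows: $w[g]=[g^{-1}]w$, the element $f_n$ projects onto $W_n$, and $a_n$ acts as the differential $W_{n+1}\to W_n$. We obtain a quasi-isomorphism of complexes of $\Kpar$-modules
\[
L_\bullet(Y\otimes X)=X\otimes_AY'_\bullet\to X\otimes_AY_\bullet.
\]
Here $X\otimes_AY_n=Xf_n=W_n$, and by \eqref{eq:tenshom} the element $[g]$ acts on it by $w\mapsto w[g^{-1}]e_g=[g]w$. So the target is $W$.

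Given a cochain complex $W$, make $V=\bigoplus_nW^n$ a left $\Lambda$-module, with $a_n$ acting as the differential $W^n\to W^{n+1}$. In the same way,
\[
W=\Hom_A(Y_\bullet,V)\to\Hom_A(Y'_\bullet,V)=L^\bullet(\Hom_K(Y,V))
\]
is a quasi-isomorphism of complexes of $\Kpar$-modules.
\end{proof}

\begin{corollary}
Fix $G$, $K$ and $r\ge2$. The differential $d^r$ of \eqref{eq:hom} is non-zero for some $\Lambda$ and $M$ if and only if $r\le\fd_{\Kpar}B$. The same holds for $d_r$ in \eqref{eq:coh}, with $\pd$ in place of $\fd$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Conversely, let $H_r^{par}(G,V)\neq0$, and let $W$ consist of the terms of degree less than $r$ in a projective resolution of $V$. Then $E_{par}(W)$ is concentrated in the rows $0$ and $r-1$, and $\mathbb H_r^{par}(G,W)=0$. Hence $d^r$ is injective on $E^r_{r,0}=H_r^{par}(G,V)$, and Theorem~\ref{t:converse} applies. In cohomology we use an injective resolution, and $d_r$ maps onto $H^r_{par}(G,V)$.
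\end{proof}

\textbf{For the rest of the paper} the ground ring is the field $\kappa$. We close this section by describing the case in which the set $\{1_g:g\in G\}$ is finite.

Let $\bar B\subseteq A$ be the subalgebra generated by the $1_g$. Its minimal idempotents form a basis. The map $B\to\bar B\subseteq\Lambda^A$, $e_g\mapsto1_g$, is $\kpar$-linear. Thus $G$ acts partially on $\bar B$, and so on the set of its minimal idempotents. For such an idempotent $c$, put
\[
G_c=\{g\in G:[g]c=c\}.
\]
By \eqref{eq:comm} we have $xc=([g]c)x$ for $x\in\Lambda_g$. Therefore $c\Lambda c=\bigoplus_{g\in G_c}c\Lambda_g$, and this algebra is strongly graded by $G_c$. Set
\[
R_c=(cA)^e,\qquad\Gamma_c=\bigoplus_{g\in G_c}c\Lambda_g\otimes(c\Lambda_{g^{-1}})^{op}\subseteq(c\Lambda c)^e.
\]
Then $\Gamma_c$ is strongly graded by $G_c$ with identity component $R_c$, because
\begin{equation}\label{eq:unit}
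\sum_{i,j}(cu_g^i\otimes cv_g^j)(cv_g^i\otimes cu_g^j)=c\otimes c\qquad(g\in G_c).
\end{equation}
The algebra $cA$ is a left $\Gamma_c$-module. For a $\Lambda$-bimodule $M$, the space $cMc$ is a left $\Gamma_c$-module by $(x\otimes y)m=xmy$, and a right one by $m(x\otimes y)=ymx$. Part (i) below is a version for complexes of \cite[Theorem A]{ADK}.

\begin{proposition}\label{p:reduction}
Suppose that $\{1_g:g\in G\}$ is finite.
\begin{enumerate}[(i)]
\item The spectral sequences \eqref{eq:hom} and \eqref{eq:coh} are $\bigoplus_cE(G_c,cL_\bullet(M))$ and $\bigoplus_cE(G_c,cL^\bullet(M))$, where $c$ runs over any set of orbit representatives.
\item Let $P\to cA$ be a resolution by left $\Gamma_c$-modules that are projective over $R_c$. Then $cL_\bullet(M)$ and $cL^\bullet(M)$ are quasi-isomorphic over $\kappa G_c$ to $cMc\otimes_{R_c}P$ and $\Hom_{R_c}(P,cMc)$, respectively.
\item Every left or right $\Gamma_c$-module is a direct summand of $cMc$ for some $\Lambda$-bimodule $M$.
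\end{enumerate}
\end{proposition}

\begin{proof}
(i) The kernel $J$ of $B\to\bar B$ annihilates $L_\bullet(M)$, which is thus a complex of modules over $\Omega=\kpar/J\kpar=\bar B\rtimes G$. The algebra $B$ is a directed union of finite products of copies of $\kappa$, so all $B$-modules are flat. Hence $\bar Q=Q/QJ$ is a projective resolution of $\bar B$ over $\Omega$.

The sum $e$ of the orbit representatives satisfies $\Omega e\Omega=\Omega$ and $e\Omega e=\prod_c\kappa G_c$. By Morita equivalence,
\[
Q\otimes_{\kpar}L_\bullet(M)=\bar Q\otimes_\Omega L_\bullet(M)=\bigoplus_c\bar Qc\otimes_{\kappa G_c}cL_\bullet(M),
\]
and $\bar Qc$ is a projective resolution of $\bar Bc=\kappa$ over $\kappa G_c$. The same argument applies to $\Hom$.

(ii) We have $cL_n(M)=cM_nc\otimes_{R_c}cA$. Substituting \eqref{eq:unit} into \eqref{eq:tenshom} shows that the two actions of $G_c$ agree. For $q>0$, the space $\Tor_q^{R_c}(cM_nc,cA)$ is a direct summand of $H_q(A,M_n)=0$. Hence both maps in
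\[
cMc\otimes_{R_c}P\longleftarrow\operatorname{Tot}(cM_\bullet c\otimes_{R_c}P)\longrightarrow cL_\bullet(M)
\]
are equivariant quasi-isomorphisms. For cohomology use $\Hom_{R_c}(P,cM^\bullet c)$.

(iii) For a left module $N$ take $M=\Lambda^e(c\otimes c)\otimes_{\Gamma_c}N$, so that $cMc=(c\Lambda c)^e\otimes_{\Gamma_c}N$. The algebra $(c\Lambda c)^e$ is graded by $G_c\times G_c$, and $\Gamma_c$ is the part supported on the diagonal subgroup. So $\Gamma_c$ is a direct summand of $(c\Lambda c)^e$ as a $\Gamma_c$-bimodule, and the claim follows. Right modules are symmetric.
\end{proof}

\section{Remarks on complexes related to projective resolutions}\label{sec:res}

In this section $R$ is a $\kappa$-algebra, $X\neq0$ is a left $R$-module and $P\to X$ is a projective resolution. We put $P_{-1}=X$ and write $\partial$ for all the maps $P_i\to P_{i-1}$, $i\ge0$. If $P_i$ is free, we call a linear form on $\Hom_R(P_i,Y)$ \emph{finite} if its value on $f$ depends only on the values of $f$ on a fixed finite subset of a basis. Equivalently, it is given by $f\mapsto\sum_k\phi_k(f(x_k))$, with finitely many $x_k\in P_i$ and $\phi_k\in Y^*$. The space of finite forms is $Y^*\otimes_RP_i$.

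\begin{lemma}\label{l:forms}
Let $0\le n\le\pd_RX$ be an integer. There are linear forms $\mu_i$ on $\Hom_R(P_i,P_{i-1})$, $0\le i\le n$, such that $\mu_i(\partial)=1$ and
\begin{equation}\label{eq:mu}
\mu_{i+1}(f\partial)=\mu_i(\partial f)\qquad(f\in\End_RP_i,\ 0\le i<n).
\end{equation}
If $P$ is free and $n\le\fd_RX$, then all the $\mu_i$ can be chosen finite.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. We use descending induction. For $i\ge1$ we require in addition that $\mu_i(\partial h\partial)=0$ for all $h\colon P_{i-1}\to P_i$.

If $\partial=\partial h\partial$ on $P_n$ for some $h$, then $\partial P_n$ is a direct summand of $P_{n-1}$, and $\pd_RX<n$. So $\partial$ lies outside the subspace of the maps $\partial h\partial$, and $\mu_n$ exists.

Suppose that $\mu_{i+1}$ is given. If $f\in\End_RP_i$ satisfies $\partial f=0$, then $f=\partial h$ for some $h$, and so $\mu_{i+1}(f\partial)=0$. Thus \eqref{eq:mu} defines a form on the subspace of the maps $\partial f$. Let $\mu_i$ be any extension of it. Taking $f=1$ gives $\mu_i(\partial)=1$, and taking $f=h\partial$ gives $\mu_i(\partial h\partial)=0$.

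Now let $P$ be free. If there is no finite $\mu_n$, then on each finite subset of $P_n$ the map $\partial$ agrees with some $\partial h\partial$. So each finite subset of $\partial P_n$ is fixed pointwise by some homomorphism $\partial h\colon P_{n-1}\to\partial P_n$. By Villamayor's criterion \cite[(4.23)]{Lam}, this means that $P_{n-1}/\partial P_n$ is flat, and then $\fd_RX<n$.

Finally, if $\mu_{i+1}$ is finite, then $\mu_{i+1}(f\partial)$ depends only on the restriction of $f$ to a summand $P'$ spanned by finitely many basis elements. Carrying out the inductive step with $\Hom_R(P',-)$ in place of $\Hom_R(P_i,-)$, we obtain a finite $\mu_i$.
\end{proof}

Let $(W,d)$ be a cochain complex of $\kappa G$-modules concentrated in degrees $0,\dots,n$. Define the $R$-module
\[
N=N(W)=\Big(\bigoplus_{j\ge0}W^j\otimes P_j\Big)\Big/\big\langle w\otimes\partial x-dw\otimes x:\ w\in W^j,\ x\in P_{j+1}\big\rangle.
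\]
The relations say exactly that
\[
\eta\colon W\to\Hom_R(P,N),\qquad\eta(w)(x)=\overline{w\otimes x},
\]
is a map of complexes.

For $i\ge0$ let $\pi_i\colon N\to W^i\otimes P_{i-1}$ be induced by $1\otimes\partial$ on $W^i\otimes P_i$, by $d\otimes1$ on $W^{i-1}\otimes P_{i-1}$, and by zero on the other summands. This is well defined. Indeed, the relations with $j=i$ and $j=i-2$ are killed because $\partial^2=0$ and $d^2=0$, while for $j=i-1$ the two terms have the same image. Checking on each summand, we find
\begin{equation}\label{eq:pi}
(1\otimes\partial)\pi_{i+1}=(d\otimes1)\pi_i,\qquad\pi_i\circ\eta(w)=w\otimes\partial\quad(w\in W^i).
\end{equation}

We first let $G$ act on $N$ through $W$ alone.

\begin{proposition}\label{p:trivial}
Suppose that $P$ is free.
\begin{enumerate}[(i)]
\item If $n\le\pd_RX$, there is a map $\rho\colon\Hom_R(P,N)\to W^{**}$ of complexes of $\kappa G$-modules such that $\rho\eta$ is the canonical embedding. If $P_0$ is finitely generated, then $\rho^0$ takes values in $W^0$.
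\item If $n\le\fd_RX$, then $W^*$ is a direct summand of the complex of $\kappa G$-modules $N^*\otimes_RP$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f\colon P_i\to N$ and $\lambda\in(W^i)^*$, where $i\le n$, put
\[
\rho(f)(\lambda)=\mu_i\big((\lambda\otimes1)\pi_if\big).
\]
If $i<n$ and $\lambda\in(W^{i+1})^*$, then \eqref{eq:mu} and \eqref{eq:pi} give
\[
\rho(f\partial)(\lambda)=\mu_{i+1}\big((\lambda\otimes1)\pi_{i+1}f\partial\big)=\mu_i\big((\lambda\otimes\partial)\pi_{i+1}f\big)=\rho(f)(\lambda d).
\]
So $\rho$ is a map of complexes. It is natural in $W$, and hence equivariant. Moreover, $\rho(\eta(w))(\lambda)=\lambda(w)\mu_i(\partial)=\lambda(w)$.

If $\mu_i$ is finite, given by elements $x_k$ and forms $\phi_k$, then
\[
\rho(f)=\sum_k(1\otimes\phi_k)\pi_if(x_k)\in W^i.
\]
This completes (i). In (ii) we choose all the $\mu_i$ finite. Then $\rho$ takes values in $W$, and its transpose maps $W^*$ into the subcomplex $N^*\otimes_RP$ of finite forms. The transpose of $\eta$ is a left inverse of this map.
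\end{proof}

Now suppose instead that $R$ is the identity component of a strongly $G$-graded algebra $\Gamma$, and that $P\to X$ is a complex of $\Gamma$-modules. For a $\kappa G$-module $V$ and a $\Gamma$-module $Y$, we make $V\otimes Y$ a $\Gamma$-module by $\gamma(v\otimes y)=gv\otimes\gamma y$, $\gamma\in\Gamma_g$. Then $N$ is a $\Gamma$-module and the maps $\pi_i$ are $\Gamma$-linear. The group $G$ acts on $\Hom_R(P,N)$ and on $N^*\otimes_RP$ by \eqref{eq:tenshom}.

The forms $\mu_i$ need not be invariant, so we use all their translates at once. Let $\kappa^G$ be the module of all functions $G\to\kappa$, with $(g\phi)(h)=\phi(g^{-1}h)$, and let $\one\in\kappa^G$ be the constant function. Tensoring with a module of functions on the group is a familiar device in the study of homological dimensions; see \cite{CK}.

\begin{proposition}\label{p:equivariant}
In this situation, suppose that $X$ has a resolution by finitely generated projective $R$-modules and that $n\le\pd_RX$. Then there is a complex $\mathcal C$ of $\kappa G$-modules such that:
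\begin{enumerate}[(i)]
\item the map $W\to W\otimes\kappa^G$, $w\mapsto w\otimes\one$, factors through $\mathcal C$;
\item there are equivariant quasi-isomorphisms $\mathcal C\to\Hom_R(P,N)$ and $N^*\otimes_RP\to\mathcal C^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an $R$-module $Y$, let $\mathcal C(Y)\subseteq\Hom_R(Y,N)$ be spanned by the maps $y\mapsto\overline{w\otimes f(y)}$, with $w\in W^j$ and $f\in\Hom_R(Y,P_j)$. This is an additive subfunctor of $\Hom_R(-,N)$. Put $\mathcal C=\mathcal C(P)$.

For $\Gamma$-modules $Y,Y'$ and a $\kappa G$-module $V$, the natural map
\[
V\otimes\Hom_R(Y,Y')\to\Hom_R(Y,V\otimes Y')
\]
is injective, and it is equivariant by \eqref{eq:tenshom}. Hence $\mathcal C$ is stable under $G$, the map $\eta\colon W\to\mathcal C$ is equivariant, and composition with $\pi_i$ is an equivariant map $\mathcal C^i\to W^i\otimes\Hom_R(P_i,P_{i-1})$.

Define equivariant maps
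\[
\tilde\mu_i\colon\Hom_R(P_i,P_{i-1})\to\kappa^G,\qquad\tilde\mu_i(f)(h)=\mu_i(h^{-1}f).
\]
Since $\partial$ is $\Gamma$-linear, it is fixed by $G$, and composition with $\partial$ commutes with the action of $G$. So $\tilde\mu_i(\partial)=\one$, and the $\tilde\mu_i$ satisfy \eqref{eq:mu}. For $f\in\mathcal C^i$, $i\le n$, put $\rho(f)=(1\otimes\tilde\mu_i)(\pi_if)\in W^i\otimes\kappa^G$. If $i<n$, then
\[
\rho(f\partial)=(1\otimes\tilde\mu_i)\big((1\otimes\partial)\pi_{i+1}f\big)=(d\otimes1)\rho(f)
\]
by \eqref{eq:mu} and \eqref{eq:pi}. Also $\rho\eta(w)=w\otimes\one$. This proves (i).

The natural maps $\mathcal C(Y)\to\Hom_R(Y,N)$ and $N^*\otimes_RY\to\mathcal C(Y)^*$ are bijective when $Y$ is finitely generated projective. Over $R$, the complex $P$ is homotopy equivalent to a complex of such modules, and additive functors preserve homotopy equivalences. So both maps are quasi-isomorphisms for $Y=P$. They are equivariant by \eqref{eq:tenshom}.
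\end{proof}

It remains to choose $W$. Fix a free resolution $F\to\kappa$ over $\kappa G$, and split it into short exact sequences
\[
0\to Z_{m+1}\to F_m\to Z_m\to0,\qquad Z_0=\kappa.
\]
Classes in $H^m(G,V)$ are represented by homomorphisms $Z_m\to V$, and $H_m(G,V)$ is a subspace of $(Z_m\otimes V)_G$. Evaluation gives the usual pairing $\langle\ ,\ \rangle$ between $H^m(G,V)$ and $H_m(G,V^*)$. Let $\beta_m\in H^m(G,Z_m)$ be the class of the identity map.

\begin{lemma}\label{l:detect}
Let $U$ be a $\kappa G$-module with a non-zero invariant element $\one$.
\begin{enumerate}[(i)]
\item If $m\le\cd G<\infty$, then $\beta_m\otimes\one\neq0$ in $H^m(G,Z_m\otimes U)$.
\item Let $m\le\hd G$, and suppose that $\hd G<\infty$ or $U=\kappa$. Then $\langle\beta_m\otimes\one,z\rangle\neq0$ for some $z\in H_m(G,(Z_m\otimes U)^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connecting map of $0\to Z_{m+1}\otimes U\to F_m\otimes U\to Z_m\otimes U\to0$ sends $\beta_m\otimes\one$ to $\pm\beta_{m+1}\otimes\one$. Up to sign, it is adjoint to the connecting map of the dual sequence. So each conclusion for $m+1$ implies the same conclusion for $m$. When the dimension in question is finite, we may therefore assume that it equals $m$.

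(i) The functor $H^m(G,-)$ is non-zero and right exact, so there is a free module $V$ with $H^m(G,V)\neq0$. Write a non-zero class as $f_*\beta_m$, with $f\colon Z_m\to V$. The embedding $V\to V\otimes U$ splits, since its cokernel $V\otimes(U/\kappa\one)$ is free. Thus $(f\otimes1)_*(\beta_m\otimes\one)\neq0$.

(ii) Take a module $V$ and $0\neq t\in H_m(G,V)$. The map $H_m(G,V)\to H_m(G,U\otimes V)$ is injective, because $H_{m+1}(G,-)=0$ or $U=\kappa$. So $t$ has non-zero image in $(Z_m\otimes U\otimes V)_G$. Choose an invariant linear form that does not vanish on this image. It defines a homomorphism $V\to(Z_m\otimes U)^*$, and we let $z$ be the image of $t$.
\end{proof}

Let $W(p,q)$ be the module $Z_p$ placed in degree $q$. For $r\ge2$ and $q\ge r-1$, let
\[
W(p,q,r)=(F_{p+r-1}\to\dots\to F_p),
\]
placed in degrees $q-r+1,\dots,q$. Its cohomology is $Z_{p+r}$ in degree $q-r+1$ and $Z_p$ in degree $q$, and it vanishes elsewhere.

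Recall that if a complex is exact strictly between two degrees, then the differential between the corresponding rows of its hyper(co)homology spectral sequence is induced, up to sign, by the iterated connecting map. Thus in $E(G,W(p,q,r))$ and in $E(G,W(p,q,r)^*)$ we have, respectively,
\begin{equation}\label{eq:dr}
d_r\beta_p=\pm\beta_{p+r},\qquad\langle\beta_p,d^rz\rangle=\pm\langle\beta_{p+r},z\rangle\quad\big(z\in H_{p+r}(G,Z_{p+r}^*)\big).
\end{equation}

\section{Homological spectral sequence}\label{sec:hom}

The following terminology applies to both homological and cohomological spectral sequences.

\begin{definition}
Let $r\ge2$, $p\ge0$ and $q\ge r-1$. The \textbf{corner} of the differential of the $r$-th page joining the positions $(p,q)$ and $(p+r,q-r+1)$ is the point $(p+r,q)$. Let $\mathcal R$ be a set of positions.
\begin{enumerate}[(i)]
\item A spectral sequence is \textbf{confined to} $\mathcal R$ if its second page vanishes outside $\mathcal R$ and every differential with corner outside $\mathcal R$ is zero.
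\item It \textbf{fills} $\mathcal R$ if its limit page is non-zero at every point of $\mathcal R$ and every differential with corner in $\mathcal R$ is non-zero.
\end{enumerate}
\end{definition}

By functoriality, the spectral sequence of a direct sum of bimodules has that of each summand as a retract. So, in order to fill $\mathcal R$, it is enough to find one bimodule for each term and one for each differential.

\begin{lemma}\label{l:transfer}
Let $U$ be as in Lemma~\ref{l:detect}, with $\hd G<\infty$ or $U=\kappa$. Suppose that the transpose $(W\otimes U)^*\to W^*$ of $w\mapsto w\otimes\one$ factors through a complex $\mathcal D$ of $\kappa G$-modules.
\begin{enumerate}[(i)]
\item If $W=W(p,q)$ and $p\le\hd G$, then $E^\infty_{p,q}\neq0$ in $E(G,\mathcal D)$.
\item If $W=W(p,q,r)$ and $p+r\le\hd G$, then $d^r\colon E^r_{p+r,q-r+1}\to E^r_{p,q}$ is non-zero in $E(G,\mathcal D)$.
\end{enumerate}
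\end{lemma}

\begin{proof}
(i) The spectral sequences of $(W\otimes U)^*$ and $W^*$ have a single row. By Lemma~\ref{l:detect}(ii), the map between them is non-zero on $E^2_{p,q}=E^\infty_{p,q}$. It factors through $E(G,\mathcal D)$.

(ii) These two spectral sequences now have only the rows $q-r+1$ and $q$, so $E^2=E^r$ for both. Take $z$ from Lemma~\ref{l:detect}(ii) with $m=p+r$. Its image $z'$ in $E(G,W^*)$ satisfies $\langle\beta_{p+r},z'\rangle\neq0$, and so $d^rz'\neq0$ by \eqref{eq:dr}. Hence $d^r$ does not vanish on the image of $z$ in $E(G,\mathcal D)$.
\end{proof}

We shall use two theorems of Jerez \cite{J1}. For every $\kpar$-module $V$ there is a $\kappa G$-module $V'$ with $H_\bullet^{par}(G,V)\cong H_\bullet(G,V')$. If $G$ is countable, there is also a $\kappa G$-module $V''$ with $H^\bullet_{par}(G,V)\cong H^\bullet(G,V'')$.

\begin{theorem}\label{t:pairhom}
Let $A$ be any $\kappa$-algebra, let $G$ be any group, and put $\mathcal R=[0,\hd G]\times[0,\wdim A]$. For every epsilon-strongly $G$-graded algebra with identity component $A$ and every bimodule, the spectral sequence \eqref{eq:hom} is confined to $\mathcal R$. For the trivial action of $G$ on $A$ there is a bimodule for which it fills $\mathcal R$.

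Consequently, for $r\ge2$, the spectral sequence \eqref{eq:hom} degenerates at $E^r$ for all unital twisted partial actions of $G$ on $A$ and all bimodules if and only if
\[
r>\min\{\hd G,\ \wdim A+1\}.
\]
\end{theorem}

\begin{proof}
By Jerez's theorem, $E^2$ vanishes outside $\mathcal R$. If both ends of a differential lie in the rectangle $\mathcal R$, then so does its corner. This proves the first assertion.

Let $\Lambda=A\otimes\kappa G$. In Proposition~\ref{p:reduction} we then have $c=1$ and $\Gamma_c\cong A^e\otimes\kappa G$, and we may take for $P$ a free resolution of $A$ over $A^e$ with the trivial action of $G$.

Let $W$ be either $W(p,q)$ with $(p,q)\in\mathcal R$, or $W(p,q,r)$ with $(p+r,q)\in\mathcal R$. By Proposition~\ref{p:trivial}(ii) with $n=q$, the identity of $W^*$ factors through $\mathcal D=N(W)^*\otimes_{A^e}P$. By Lemma~\ref{l:transfer} with $U=\kappa$, the required term or differential of $E(G,\mathcal D)$ is non-zero. By Proposition~\ref{p:reduction}, $E(G,\mathcal D)$ is a direct summand of \eqref{eq:hom} for some $M$.

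For the last assertion, observe that the corners of the differentials of the $r$-th page are the points $(a,b)$ with $a\ge r$ and $b\ge r-1$.
\end{proof}

We now fix the action. We say that $\Lambda$ satisfies \textbf{condition} (F) if the set $\{1_g:g\in G\}$ is finite and $A$ has a resolution by finitely generated projective $A^e$-modules. If $A^e$ is Noetherian, then $A$ has only finitely many central idempotents, so (F) holds for every $\Lambda$ with $\Lambda_1=A$.

\begin{theorem}\label{t:mainhom}
Let $\Lambda$ be the crossed product by a unital twisted partial action of $G$ on a $\kappa$-algebra $A$, with an arbitrary twist, or more generally an epsilon-strongly $G$-graded $\kappa$-algebra with $\Lambda_1=A$. Suppose that $\Lambda$ satisfies \textup{(F)} and that $\hd G_c<\infty$ for every minimal idempotent $c$ of $\bar B$. Put
\[
\mathcal R=\bigcup_c\ [0,\hd G_c]\times[0,\dim cA].
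\]
Then the spectral sequence
\[
E^2_{p,q}=H_p^{par}(G,H_q(A,M))\Rightarrow H_{p+q}(\Lambda,M)
\]
is confined to $\mathcal R$ for every $\Lambda$-bimodule $M$, and it fills $\mathcal R$ for some $M$. In particular, for $r\ge2$, it degenerates at $E^r$ for all $M$ if and only if
\[
r>\max_c\ \min\{\hd G_c,\ \dim cA+1\}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:reduction}, the spectral sequence is a direct sum of spectral sequences with second pages $H_p(G_c,H_q(cA,cMc))$. Each summand is confined to its own rectangle, so the sum is confined to $\mathcal R$.

Fix $c$, and choose it as the representative of its orbit. Let $P\to cA$ be a projective resolution over $\Gamma_c$. It is projective over $R_c$ by Lemma~\ref{l:action}(i). By (F), $cA$ has a resolution by finitely generated projective $R_c$-modules.

Form the complex $W=W(p,q)$ or $W=W(p,q,r)$ for the group $G_c$, where $(p,q)$ or $(p+r,q)$, respectively, lies in the rectangle of $c$. Proposition~\ref{p:equivariant} applies with $\Gamma=\Gamma_c$, $X=cA$ and $n=q$. Dualizing its part (i), we see that $(W\otimes\kappa^{G_c})^*\to W^*$ factors through $\mathcal C^*$. By Lemma~\ref{l:transfer}, the required term or differential is non-zero in
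\[
E(G_c,\mathcal C^*)\cong E(G_c,N(W)^*\otimes_{R_c}P).
\]
By Proposition~\ref{p:reduction}, the latter is a direct summand of the spectral sequence of some $\Lambda$-bimodule.
\end{proof}

\begin{example}\label{ex:1}
The finiteness of $\hd G_c$ cannot be omitted. Let $\kappa$ have characteristic $\ell>0$, and let the cyclic group $G$ of order $\ell$ permute the factors of $A=\kappa[x]^\ell$ cyclically. Then (F) holds and $\mathcal R=[0,\infty]\times[0,1]$. However, each $H_q(A,M)$ is induced from the trivial subgroup, so \eqref{eq:hom} has a single column.
\end{example}

\begin{example}\label{ex:2}
Neither can condition (F) be omitted. We use the fact that, in degrees $q\ge2$, the Hochschild homology of a free product is the direct sum of the Hochschild homologies of the factors, with the same coefficients. This holds because the free product is free over each factor on either side, and the kernel of its multiplication map is the direct sum of the bimodules induced from the corresponding kernels for the factors.

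Let $G=\mathbb Z^3$ and $S=\kappa[x]/(x^2)$. Let $A$ be the free product of copies of $S$ indexed by $G$, with $G$ acting by translation. Then $\dim A=\infty$, and $\Lambda=A\rtimes G$ is the free product of $S$ and $\kappa G$. For $q\ge2$ the module $H_q(A,M)$ is induced from $H_q(S,M)$. Thus $E^2_{p,q}=0$ for $p>0$, and the edge map $E^2_{0,q}=H_q(S,M)\to H_q(\Lambda,M)$ is injective. Hence $d^3=0$ for all $M$, although $(3,2)\in\mathcal R$.
\end{example}

\section{Cohomological spectral sequence}\label{sec:coh}

\begin{theorem}\label{t:maincoh}
Suppose that $\Lambda$ satisfies \textup{(F)} and that $\cd G_c<\infty$ for all $c$. Then the spectral sequence
\[
E_2^{p,q}=H^p_{par}(G,H^q(A,M))\Rightarrow H^{p+q}(\Lambda,M)
\]
is confined to $\bigcup_c[0,\cd G_c]\times[0,\dim cA]$ for every $M$, and it fills this set for some $M$. In particular, for $r\ge2$, it degenerates at $E_r$ for all $M$ if and only if
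\[
r>\max_c\ \min\{\cd G_c,\ \dim cA+1\}.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{p:reduction}, as before. Fix $c$, and take $P$ and $W$ as in the proof of Theorem~\ref{t:mainhom}, now for the rectangle $[0,\cd G_c]\times[0,\dim cA]$. Proposition~\ref{p:equivariant} gives maps
\[
W\to\mathcal C\to W\otimes\kappa^{G_c}.
\]
By Proposition~\ref{p:reduction}, $E(G_c,\mathcal C)\cong E(G_c,\Hom_{R_c}(P,N(W)))$ is a direct summand of \eqref{eq:coh} for some $M$.

If $W=W(p,q)$, then the spectral sequences of the two outer complexes have one row. The composite sends $\beta_p$ to $\beta_p\otimes\one$, which is non-zero by Lemma~\ref{l:detect}(i). Hence $E_\infty^{p,q}\neq0$ for $\mathcal C$.

If $W=W(p,q,r)$, then $E_2=E_r$ for the outer complexes. By \eqref{eq:dr}, the composite sends $d_r\beta_p$ to $\pm\beta_{p+r}\otimes\one\neq0$. Hence $d_r$ does not vanish on the image of $\beta_p$ in $E(G_c,\mathcal C)$.
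\end{proof}

Reading off the largest total degree on the limit pages gives the following analogue of Fel'dman's formula. Notice that the right-hand sides do not depend on the twist.

\begin{corollary}
Under the hypotheses of Theorems~\ref{t:mainhom} and~\ref{t:maincoh}, respectively,
\[
\wdim\Lambda=\max_c\,(\hd G_c+\dim cA),\qquad\dim\Lambda=\max_c\,(\cd G_c+\dim cA).
\]
\end{corollary}

The next theorem does not follow from Theorem~\ref{t:pairhom} by duality, since $\cd G$ may exceed $\hd G$ and $\dim A$ may exceed $\wdim A$.

\begin{theorem}\label{t:paircoh}
Let $A$ be any $\kappa$-algebra, let $G$ be a countable group, and let $r\ge2$. The spectral sequence \eqref{eq:coh} degenerates at $E_r$ for all unital twisted partial actions of $G$ on $A$ and all bimodules if and only if
\[
r>\min\{\cd G,\ \dim A+1\}.
\]
\end{theorem}

\begin{proof}
By Jerez's theorem, $E_2$ vanishes outside $[0,\cd G]\times[0,\dim A]$. So the condition is sufficient.

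Suppose that $r\le\cd G$ and $r-1\le\dim A$. We use the trivial action and the bar resolution $P$ of $A$, for which $P_0=A^e$. We choose $F$ with countably generated terms.

Let $W=W(0,r-1,r)$, and let $W^\sharp$ be the subcomplex of $W^{**}$ obtained by replacing its term of degree zero by $W^0=F_{r-1}$. By Proposition~\ref{p:trivial}(i), the inclusion $W\to W^\sharp$ factors through $\Hom_{A^e}(P,N(W))$. In view of \eqref{eq:dr} and Proposition~\ref{p:reduction}, it suffices to prove that $\beta_r$ has non-zero image in the term $E_r^{r,0}$ of $E(G,W^\sharp)$.

We have $H^0(W^\sharp)=Z_r$, and $\beta_r\neq0$ because $r\le\cd G$. This settles the case $r=2$. Let $r\ge3$, and write $Z=Z_{r-1}$. The cohomology of $W^\sharp$ lies in degrees $0$, $1$ and $r-1$. So the only differential that can hit $\beta_r$ before the $r$-th page is $d_2$. Up to sign, it is the iterated connecting map of
\[
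0\to Z_r\to F_{r-1}\to Z^{**}\to Z^{**}/Z\to0.
\]

Suppose that $\beta_r$ lies in its image. Then $\beta_{r-1}\in H^{r-1}(G,Z)$ is the sum of a class coming from $H^{r-1}(G,F_{r-1})$ and a class that vanishes in $H^{r-1}(G,Z^{**})$. Classes of degree $r-1$ are homomorphisms defined on $Z$, modulo those that extend to $F_{r-2}$. It follows that the canonical map $Z\to Z^{**}$ factors through $F_{r-1}\oplus F_{r-2}$.

The canonical map is a pure monomorphism, since its transpose splits. Hence $Z\to F_{r-1}\oplus F_{r-2}$ is a pure monomorphism too, and its cokernel is flat and countably presented. Such a module has projective dimension at most one \cite[Chapitre I]{Laz}. Thus $Z$ is projective, which contradicts $r\le\cd G$.
\end{proof}

For a finite group whose order is divisible by the characteristic, Theorem~\ref{t:pairhom} produces spectral sequences with non-zero differentials on every page. The bimodules it uses are infinite-dimensional. We conclude by showing that finite-dimensionality does not force the spectral sequences to stop either.

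\begin{theorem}\label{t:nostop}
Let $\kappa$ have characteristic $\ell>0$ and let $G$ be cyclic of order $\ell$.
\begin{enumerate}[(i)]
\item Let $G$ act trivially on $A=\kappa[x]/(x^2)\otimes\kappa[y,z]/(y,z)^2$. There is a finite-dimensional bimodule $M$ over $\Lambda=A\otimes\kappa G$ such that \eqref{eq:coh} for $M$, and \eqref{eq:hom} for $M^*$, have non-zero differentials on infinitely many pages.
\item There is an action of $G$ on a finite-dimensional algebra $A'$ such that both spectral sequences of $\Lambda'=A'\rtimes G$ with coefficients in $\Lambda'$ have non-zero differentials on infinitely many pages.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Yoneda algebra of the trivial $\Lambda$-module is the graded tensor product
\[
\mathcal E=\Ext^\bullet_\Lambda(\kappa,\kappa)=H^\bullet(G,\kappa)\otimes\kappa[\mathsf x]\otimes\kappa\langle\mathsf y,\mathsf z\rangle,
\]
where $\mathsf x,\mathsf y,\mathsf z$ have degree one. The first factor has a basis $\tau^j,\tau^js$ $(j\ge0)$, where $s$ has degree one and $\tau$ is the periodicity class of degree two. The elements $\tau$ and $\mathsf x^4$ are central in $\mathcal E$. Consider the right ideal
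\[
I=(\mathsf x^4-\tau\mathsf y^2)\mathcal E+\mathsf z\mathcal E.
\]
For $i\ge1$ we have, modulo $I$,
\[
\tau^i\mathsf y^{2i}\mathsf z\equiv\mathsf x^{4i}\mathsf z=\mathsf z\mathsf x^{4i}\equiv0.
\]
On the other hand, $\tau^{i-1}\mathsf y^{2i}\mathsf z\notin I$. To see this, define a linear form on $\mathcal E$ that equals $1$ on the monomials $\tau^j\mathsf x^{4k}\mathsf y^{2m}\mathsf z$ with $j+k=i-1$ and $m+k=i$, and equals $0$ on the other basis monomials. It takes the same value on $\mathsf x^4\omega$ and $\tau\mathsf y^2\omega$ for every monomial $\omega$. It vanishes on $\mathsf z\mathcal E$, because the two conditions force $m\ge1$. So it vanishes on $I$, but not on $\tau^{i-1}\mathsf y^{2i}\mathsf z$. Thus $\mathcal E/I$ contains $\tau$-torsion elements of unbounded order, in degrees tending to infinity.

In the bounded derived category of finite-dimensional $\Lambda$-modules, let $T$ be the cone of
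\[
(\mathsf x^4-\tau\mathsf y^2,\ \mathsf z)\colon\kappa[-4]\oplus\kappa[-1]\to\kappa.
\]
Then $\mathcal E/I$ embeds in $\Ext^\bullet_\Lambda(\kappa,T)$. Represent $T$ by a bounded below complex of finite-dimensional injective modules, and let $V$ be its module of cocycles in a sufficiently large degree $k$. Then $\Ext_\Lambda^{n}(\kappa,V)\cong\Ext_\Lambda^{n+k}(\kappa,T)$ for $n>0$, compatibly with the action of $\mathcal E$. So $\Ext^\bullet_\Lambda(\kappa,V)$ has $\tau$-torsion of unbounded order.

Put $M=\Hom_\kappa(\kappa,V)$. The complex $L^\bullet(M)=\Hom_A(\Br\Lambda\otimes_\Lambda\kappa,V)$ computes the right derived functor of $\Hom_A(\kappa,-)$ at $V$, and $\Hom_A(\kappa,-)$ is right adjoint to inflation along $\Lambda\to\kappa G$. Hence $E(G,L^\bullet(M))$ is a spectral sequence of $\kappa[\tau]$-modules converging to the $\kappa[\tau]$-module $\Ext^\bullet_\Lambda(\kappa,V)$. By Proposition~\ref{p:reduction}(i), it is \eqref{eq:coh}.

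By periodicity, $\tau\colon E_2^{p,q}\to E_2^{p+2,q}$ is bijective for $p\ge1$. Put $p_2=1$ and $p_{r+1}=p_r+r$. By induction on $r$, multiplication by $\tau$ is bijective on $E_r^{p,q}$ for $p\ge p_r$.

Suppose that $E_r=E_\infty$. Then $\tau$ is injective on the part of the abutment of filtration at least $p_r$. This part contains the image of $\tau^{p_r}$, so $\tau^{p_r}$ kills all the $\tau$-torsion. This is a contradiction. The assertion on homology follows, because the spectral sequence \eqref{eq:coh} for $M=M^{**}$ is the linear dual of \eqref{eq:hom} for $M^*$.

(ii) Let $N=M\oplus M^*$, with $G$ acting by conjugation, and let $A'=A\oplus N$ be the trivial extension with $N^2=0$. Apply Proposition~\ref{p:reduction} to $\Lambda'$, using the bar resolution of $A'$. The two spectral sequences are then those of the complexes of $\kappa G$-modules $C_\bullet(A',\Lambda')$ and $C^\bullet(A',\Lambda')$. These have $C_\bullet(A',A')$ and $C^\bullet(A',A')$ as direct summands.

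The maps $A\to A'\to A$ and $N\to A'\to N$ exhibit $C^\bullet(A,N)$ as an equivariant retract of $C^\bullet(A',A')$.

For chains, consider Connes' complex \cite[Section 2.1]{Lod}, that is, the quotient of $C_\bullet(A',A')$ by the signed cyclic permutations. It splits according to the number of tensor factors lying in $N$. The subcomplex $C_\bullet(A,N)\subseteq C_\bullet(A',A')$ maps isomorphically onto the summand with one such factor, since exactly one rotation brings that factor to the first place. Hence $C_\bullet(A,N)$ is an equivariant retract of $C_\bullet(A',A')$. The result now follows from (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} E.~R. Alvares, M.~M. Alves and M.~J. Redondo, \emph{Cohomology of partial smash products}, J. Algebra 482 (2017), 204--223.

\bibitem{ADK} M.~M. Alves, M. Dokuchaev and D.~H. Kochloukova, \emph{Homology and cohomology via the partial group algebra}, arXiv:2006.10173.

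\bibitem{AC} P. Ara and G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. 141 (2013), 2629--2639.

\bibitem{Ba} D.~W. Barnes, \emph{On the length of the spectral sequence of a Lie algebra extension}, Proc. Amer. Math. Soc. 129 (2001), 347--350.

\bibitem{CK} J. Cornick and P.~H. Kropholler, \emph{Homological finiteness conditions for modules over strongly group-graded rings}, Math. Proc. Cambridge Philos. Soc. 120 (1996), 43--54.

\bibitem{D3} M. Dokuchaev, \emph{Recent developments around partial actions}, S\~ao Paulo J. Math. Sci. 13 (2019), 195--247.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. 357 (2005), 1931--1952.

\bibitem{DEP} M. Dokuchaev, R. Exel and P. Piccione, \emph{Partial representations and partial group algebras}, J. Algebra 226 (2000), 505--532.

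\bibitem{DES} M. Dokuchaev, R. Exel and J.~J. Sim\'on, \emph{Crossed products by twisted partial actions and graded algebras}, J. Algebra 320 (2008), 3278--3310.

\bibitem{DJ} M. Dokuchaev and E. Jerez, \emph{The twisted partial group algebra and (co)homology of partial crossed products}, arXiv:2311.16999.

\bibitem{DJ2} M. Dokuchaev and E. Jerez, \emph{(Co)homology of partial smash products}, arXiv:2311.16990.

\bibitem{DKS} M. Dokuchaev, M. Khrypchenko and J.~J. Sim\'on, \emph{Homology and cohomology of crossed products by inverse monoid actions and Steinberg algebras}, arXiv:2506.20321.

\bibitem{Ev} L. Evens, \emph{The spectral sequence of a finite group extension stops}, Trans. Amer. Math. Soc. 212 (1975), 269--277.

\bibitem{exe} R. Exel, \emph{Partial actions of groups and actions of inverse semigroups}, Proc. Amer. Math. Soc. 126 (1998), 3481--3494.

\bibitem{E6} R. Exel, \emph{Partial Dynamical Systems, Fell Bundles and Applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

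\bibitem{Fe} G.~L. Fel'dman, \emph{On the homological dimension of group algebras of solvable groups}, Math. USSR Izv. 5 (1971), 1231--1244.

\bibitem{GG} J.~A. Guccione and J.~J. Guccione, \emph{Hochschild (co)homology of Hopf crossed products}, arXiv:math/0104075.

\bibitem{J1} E. Jerez, \emph{On the homology of partial group representations}, arXiv:2404.14650.

\bibitem{J2} E. Jerez, \emph{Homology of epsilon-strongly graded algebras}, arXiv:2507.16778.

\bibitem{Lam} T.~Y. Lam, \emph{Lectures on Modules and Rings}, Grad. Texts in Math. 189, Springer, 1999.

\bibitem{Laz} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France 97 (1969), 81--128.

\bibitem{LNZZ} L. Liu, H. Nie, G. Zhou and R. Zhu, \emph{\c{S}tefan spectral sequence for faithfully flat Hopf Galois extensions is multiplicative}, arXiv:2608.20900.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, 1998.

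\bibitem{Lor} M. Lorenz, \emph{On the homology of graded algebras}, Comm. Algebra 20 (1992), 489--507.

\bibitem{MV} E.~N. Marcos and Y. Volkov, \emph{Hochschild cohomology of a smash product in the nonsemisimple case}, arXiv:1511.05388.

\bibitem{NOP} P. Nystedt, J. \"Oinert and H. Pinedo, \emph{Epsilon-strongly graded rings, separability and semisimplicity}, J. Algebra 514 (2018), 1--24.

\bibitem{Ste} D. \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra 103 (1995), 221--233.

\end{thebibliography}

\end{document}
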